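\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[The stochastic Navier-Stokes equations in $L^3$]{The stochastic Navier-Stokes equations in $L^{3}$ by a stopped Picard iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ayd\i n, Kukavica, and Xu on local existence and uniqueness for the stochastic Navier-Stokes equations with multiplicative noise and large $L^3$ data. Existence, the energy inequality, and uniqueness all follow from one estimate for the stochastic heat equation, which we derive from the finite-dimensional It\^o formula. The proof uses no cutoff function, no heat kernel estimate, and no subcritical theory. We also show that one constant in the original statement must in general be random, and we determine when it can be deterministic.
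\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the stochastic Navier-Stokes equations (SNSE)
\begin{equation}\label{SNSE}
\begin{split}
&\partial_t u-\Delta u+\cP((u\cdot\nabla)u)=\sigma(t,u)\dot W(t),\\
&\nabla\cdot u=0,\qquad u(0)=u_0
\end{split}
\end{equation}
on $\TT^3=\mathbb{R}^3/\mathbb{Z}^3$. We call a vector field \emph{solenoidal} if its divergence and its mean vanish, and $\cP$ denotes the Leray projector onto such fields. The noise is of It\^o type. Its coefficient $\sigma$ is measurable, maps solenoidal fields to sequences of solenoidal fields, and satisfies
\begin{equation}\label{noise}
\|\sigma(t,u)-\sigma(t,v)\|_{L^3(\TT^3;\ell^2)}\le K\|u-v\|_{L^3},
\qquad \sigma(t,0)=0,
\end{equation}
with a constant $K>0$. Our aim is an elementary proof that \eqref{SNSE} has a unique local probabilistically strong solution for $L^3$ data of any size.

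The space $L^3$ is critical for the scaling $u\mapsto\lambda u(\lambda^2t,\lambda x)$, and so is the space $L^4_tL^6_x$ used below. The deterministic theory in such spaces goes back to Fabes, Jones, and Rivi\`ere~\cite{FJR} and Kato~\cite{K}. For multiplicative noise, local solutions with subcritical data were constructed in $H^1$ by Glatt-Holtz and Ziane~\cite{GZ}, and in $L^p$ in \cite{KXZ} for $p>5$ and in \cite{KX1} for $p>3$. Critical Besov data were treated by Du and Zhang~\cite{DZ} and, through stochastic maximal regularity, by Agresti and Veraar~\cite{AV}.

Kukavica and Xu~\cite{KX2} solved \eqref{SNSE} for small $L^3$ data, and the theorem for large data is due to Ayd\i n, Kukavica, and Xu~\cite[Theorem~2.1]{AKX}. Their proof splits off a large $L^6$ part of the datum, to which \cite{KXZ} applies, and expands the rest in a series of smooth pieces. Each piece evolves by its own nonlinear system with several cutoffs, and these systems are estimated in both $L^3$ and $L^6$. More recently, Podder and Kumar~\cite[Section~4]{PK} developed a local $L^3$ theory on $\mathbb{R}^3$, allowing also jumps and a taming term, in which the datum is not decomposed. Theirs is the closest argument to ours. It is a contraction for the mild formulation with a cutoff of the accumulated $L^5_{t,x}$ norm, and it rests on deterministic convolution estimates, a stochastic Stokes estimate, and stochastic integration in Banach spaces.

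Cutoffs appear in these works because the linear estimates hold in expectation, while the nonlinearity requires smallness along each path. We avoid them by running the Picard iteration and stopping the forcing of each increment as soon as one of the earlier iterates ceases to be small in $L^4_tL^6_x$. The increments then decay geometrically. Consequently, the $L^6_x$ norms of all the iterates are almost surely dominated by one function in $L^4_t$, which keeps the stopping times away from zero. Only linear equations are solved, and only one inequality, \eqref{key} below, is applied to them.

The same inequality gives the energy bound, and it gives uniqueness when applied from the first time two solutions separate. We thus obtain uniqueness on the whole common interval of existence under the sole condition that the $L^3$ energy is finite. For related uniqueness results of Prodi-Serrin type, see~\cite{CG,PK}.

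Several ingredients are known. Proving Kato's theorem by successive approximations based on a linear $L^3$ energy estimate is the method of the appendix of~\cite{ESS}; see also~\cite{RS} for an energy approach. Our linear lemma is a variant of the $L^p$ estimates in \cite{Kr,KXZ,KX2}, and we prove it in full. Approximations that converge up to a decreasing sequence of stopping times occur, for nonlinear approximating equations, in \cite{GZ,KX2,AKX}. What we add is the observation that, for Picard increments measured in a time-integrated norm, convergence by itself makes the limiting time positive.

Section~\ref{sec2} states the theorem and compares it with the formulation in~\cite{AKX}, which needs a correction in one clause. Section~\ref{sec3} contains the entire proof. Section~\ref{sec4} records two variants.

\section{Preliminaries and the main result}\label{sec2}

Let $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ be a stochastic basis with a complete, right-continuous filtration, and let $W=(W_k)_{k\geq1}$ be a sequence of independent $(\cF_t)$-Brownian motions. Initial data are always $\cF_0$-measurable. We write $\|\cdot\|_p$ for the norm of $L^p(\TT^3)$, whether the values lie in a Euclidean space or in $\ell^2$.

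Besides the finite-dimensional It\^o formula, we use four classical facts. The projector $\cP$ is bounded on $L^p$ for $1<p<\infty$. The space $H^1(\TT^3)$ embeds in $L^6$. The Fej\'er means $J_n$ are contractions on $L^p$ and on $L^p(\TT^3;\ell^2)$ that converge strongly to the identity for $1\le p<\infty$. Finally, a real continuous local martingale with $M_0=0$ obeys the Burkholder-Davis-Gundy (BDG) inequality $\EE\sup_{t\le T}|M_t|\le C\EE\langle M\rangle_T^{1/2}$.

Let $\tau$ be a stopping time. An adapted process $z$ with continuous paths in $L^3$ \emph{solves}
\begin{equation}\label{heat}
(\partial_t-\Delta)z=\sum_{m=1}^3\partial_mf_m+g\dot W,\qquad z(0)=z_0
\end{equation}
\emph{on} $[0,\tau]$ if, for every smooth $\phi$, almost surely for all $t\le\tau$,
\[
(z(t),\phi)=(z_0,\phi)+\int_0^t\Bigl((z,\Delta\phi)-\sum_m(f_m,\partial_m\phi)\Bigr)ds+\sum_k\int_0^t(g_k,\phi)\,dW_k .
\]
Put $F_m(u)=-\cP(u_mu)$. As in \cite{AKX}, a pair $(u,\tau)$ is a \emph{solution} of \eqref{SNSE} if $\tau>0$ almost surely, $u\in L^3(\Omega;C([0,\tau];L^3))$ is divergence-free, and $u$ solves \eqref{heat} on $[0,\tau]$ with $z_0=u_0$, $f=F(u)$, and $g=\sigma(\cdot,u)$.

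For $t\geq0$ and a time interval $I$, define
\[
\cE_t(u)=\sup_{0\le s\le t}\|u(s)\|_3^3+\sum_{j=1}^3\int_0^t\bigl\|\nabla(|u_j|^{3/2})\bigr\|_2^2\,ds,
\qquad
[u]_I=\Bigl(\int_I\|u\|_6^4\,ds\Bigr)^{1/4}.
\]
H\"older's inequality gives $\|u\|_6^4\le\|u\|_3\|u\|_9^3$, and the Sobolev embedding gives $\|u_j\|_9^3\le C\||u_j|^{3/2}\|_{H^1}^2$. Integrating in time, we get
\begin{equation}\label{embed}
[u]_{[0,t]}^3\le C(1+t)\,\cE_t(u).
\end{equation}

\begin{Theorem}[Local well-posedness in $L^3$]\label{main}
Assume \eqref{noise}, let $u_0\in L^3(\Omega;L^3)$ be solenoidal, and let $T,\epsilon>0$.
\begin{enumerate}
\item[(i)] There is a solution $(u,\tau)$ of \eqref{SNSE} with $\PP(0<\tau\le T)=1$ and
\begin{equation}\label{energy}
\EE\,\cE_\tau(u)\le C\,\EE\|u_0\|_3^3,
\end{equation}
where $C$ depends only on $T$.
\item[(ii)] If $(u,\tau)$ and $(\tilde u,\tilde\tau)$ are any two solutions with datum $u_0$ such that $\cE_\tau(u)$ and $\cE_{\tilde\tau}(\tilde u)$ are almost surely finite, then almost surely $u=\tilde u$ on $[0,\tau\wedge\tilde\tau]$.
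\item[(iii)] The time $\tau$ in {\rm(i)} can be chosen so that $u=w+\bar w$, where $w$ and $\bar w$ are adapted and, almost surely,
\begin{equation}\label{split}
\sup_{0\le t\le\tau}\|w(t)\|_3\le\epsilon,
\qquad
\sup_{0\le t\le\tau}\|\bar w(t)\|_6\le\tilde C,
\end{equation}
with $\tilde C$ finite and $\cF_0$-measurable. One can take $\tilde C$ deterministic if and only if
\begin{equation}\label{split0}
u_0=w_0+\bar w_0,\qquad \|w_0\|_3\le\epsilon\ \text{ a.s.},\qquad \bar w_0\in L^\infty(\Omega;L^6)
\end{equation}
for some $\cF_0$-measurable $w_0$ and $\bar w_0$.
\end{enumerate}
\end{Theorem}

The hypotheses of \cite[Theorem~2.1]{AKX} are stronger: there $u_0\in L^\infty(\Omega;L^3)$, and $\sigma$ is also Lipschitz in $L^6$. The conclusion there is \eqref{energy} with $\sup_\Omega\|u_0\|_3^3$ on the right, \eqref{split} with a deterministic $\tilde C$, and uniqueness among solutions satisfying both bounds.\footnote{In \cite{AKX} the dissipation is integrated up to an auxiliary bounded time $\tau_{\bar w}\ge\tau$, although $u$ is a solution only up to $\tau$. Our proof bounds $\EE\,\cE_T(u)$ when $u$ is continued past $\tau$ by the heat flow, so it covers either upper limit.} Theorem~\ref{main} therefore gives the whole conclusion of \cite{AKX} for every datum satisfying \eqref{split0}. This includes all deterministic data and all data with values in a compact subset of $L^3$, since one may then take $\bar w_0=J_nu_0$ with a fixed large $n$. For data violating \eqref{split0}, a deterministic $\tilde C$ is impossible already at $t=0$. In \cite{AKX}, \eqref{split0} is deduced from Lemma~2.2 of that paper for all $u_0\in L^\infty(\Omega;L^3)$, but it can fail in this class.

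\begin{Remark}[The constant $\tilde C$ must in general be random]\label{counter}
Let $\varphi$ be a smooth solenoidal field supported in $\{|x|<1/4\}$ with $\|\varphi\|_3=2$. Let $N$ be an $\cF_0$-measurable positive integer that is not essentially bounded, and set $u_0(x)=N\varphi(Nx)$ on $[-1/2,1/2)^3$. Then $\|u_0\|_3=2$, and the support $B$ of $u_0$ has measure at most $N^{-3}$. If $u_0=w_0+\bar w_0$ with $\|w_0\|_3\le1$, then
\[
2=\|u_0\|_{L^3(B)}\le1+|B|^{1/6}\|\bar w_0\|_6 .
\]
Hence $\|\bar w_0\|_6\ge N^{1/2}$, and \eqref{split0} fails for every $\epsilon\le1$.
\end{Remark}

\section{The stopped iteration and the proof of Theorem~\ref{main}}\label{sec3}

Fix $T>0$. In this section, constants $C$ depend only on $T$. Given $\delta>0$, we call an interval $I\subset[0,T]$ \emph{short for} $u$ if
\[
\int_I\bigl(K^4+\|u\|_6^4\bigr)\,dt\le\delta^4 .
\]
The theorem will follow from the next statement, which also fixes $\delta$.

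\begin{Proposition}[Contraction on short intervals]\label{prop}
There is $\delta=\delta(T)>0$ with the following property. Let $u$ and $v$ be continuous adapted $L^3$-valued processes, and let $\alpha\le\beta\le T$ be stopping times such that $I=[\alpha,\beta]$ is almost surely short for both $u$ and $v$. Then, for $z_0\in L^3(\Omega;L^3)$, equation \eqref{heat} with
\begin{equation}\label{forcing}
f=\mathbf 1_I\,\bigl(F(u)-F(v)\bigr),\qquad g=\mathbf 1_I\,\bigl(\sigma(\cdot,u)-\sigma(\cdot,v)\bigr)
\end{equation}
has a solution $z$ on $[0,T]$, and
\begin{equation}\label{key}
\EE\,\cE_T(z)+\EE[z]_{[0,T]}^3\le C\,\EE\|z_0\|_3^3+\frac18\,\EE[u-v]_I^3 .
\end{equation}
\end{Proposition}

Its proof rests on a linear estimate.

\begin{Lemma}[The stochastic heat equation in $L^3$]\label{lin}
Let $z_0\in L^3(\Omega;L^3)$, and let $f$ and $g$ be progressively measurable with
\[
A:=\Bigl(\int_0^T\bigl(\|f\|_3^2+\|g\|_3^2\bigr)\,dt\Bigr)^{1/2}\in L^3(\Omega).
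\]
Then \eqref{heat} has a solution $z$ on $[0,T]$, and
\begin{equation}\label{linest}
\EE\,\cE_T(z)\le C\,\EE\bigl(\|z_0\|_3^3+A^3\bigr).
\end{equation}
Any solution up to a stopping time $\rho\le T$ agrees with $z$ on $[0,\rho]$. If $z_0$ and all $f_m$ and $g_k$ are solenoidal, then so is $z$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lin}]
Each Fourier coefficient of the difference of two solutions satisfies, path by path, an equation $y'=-\lambda y$ with $y(0)=0$. This proves uniqueness. For solenoidal data, $\cP z$ solves the same problem as $z$, so $\cP z=z$.

For existence and \eqref{linest}, we may take $z$ scalar, since the components decouple. Suppose first that $z_0$, $f$, and $g$ are trigonometric polynomials in $x$ of degree at most $n$. Then \eqref{heat} is a finite linear system of It\^o equations, which is solved by variation of constants. We apply It\^o's formula to the $C^2$ function $z\mapsto\|z\|_3^3$ and integrate by parts, obtaining
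\[
d\|z\|_3^3+6\int_{\TT^3}|z||\nabla z|^2\,dx\,dt
=\int_{\TT^3}|z|\bigl(3|g|^2-6f\cdot\nabla z\bigr)\,dx\,dt+dM,
\]
where $dM=3\sum_k(|z|z,g_k)\,dW_k$. Let $S=\sup_{t\le T}\|z(t)\|_3$. Since $-6f\cdot\nabla z\le3|f|^2+3|\nabla z|^2$, H\"older's inequality yields
\[
\|z(t)\|_3^3+3\int_0^t\!\!\int_{\TT^3}|z||\nabla z|^2\,dx\,ds\le\|z_0\|_3^3+3SA^2+M_t .
\]
Moreover, $|\nabla(|z|^{3/2})|^2=\frac94|z||\nabla z|^2$, and $\langle M\rangle_T^{1/2}\le3S^2A$ by the inequalities of Minkowski and H\"older. The BDG and Young inequalities now give
\[
\EE\,\cE_T(z)\le C\,\EE\bigl(\|z_0\|_3^3+SA^2+S^2A\bigr)
\le\frac12\,\EE S^3+C\,\EE\bigl(\|z_0\|_3^3+A^3\bigr).
\]
As $S^3\le\cE_T(z)$, we obtain \eqref{linest} by absorbing $\frac12\EE S^3$. To ensure that this term is finite, we carry out the computation up to the first time $\|z\|_3\ge R$, so that $S\le R\vee\|z_0\|_3$, and then let $R\to\infty$.

For general data, let $z^n$ be the solution with data $(J_nz_0,J_nf,J_ng)$. By dominated convergence, these data converge to $(z_0,f,g)$ in the norms on the right side of \eqref{linest}. Applied to differences, \eqref{linest} shows that $z^n$ is a Cauchy sequence in $L^3(\Omega;C([0,T];L^3))$, and its limit $z$ solves \eqref{heat}. Along a subsequence, $|z^n|^{3/2}\to|z|^{3/2}$ in $L^2((0,T)\times\TT^3)$ almost surely. The lower semicontinuity of the Dirichlet integral and Fatou's lemma give \eqref{linest} for~$z$.
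\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By H\"older's inequality, the boundedness of $\cP$ on $L^3$, and \eqref{noise},
\begin{equation}\label{lip}
\|F(u)-F(v)\|_3+\|\sigma(t,u)-\sigma(t,v)\|_3\le C\bigl(K+\|u\|_6+\|v\|_6\bigr)\|u-v\|_6 .
\end{equation}
The Cauchy-Schwarz inequality in time shows that the forcing \eqref{forcing} satisfies $A\le C\delta\,[u-v]_I\le 2C\delta^2$. By Lemma~\ref{lin} and \eqref{embed}, the solution exists, and the left side of \eqref{key} is at most $C\,\EE\|z_0\|_3^3+C\delta^3\,\EE[u-v]_I^3$. Choose $\delta$ so that $C\delta^3\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) We construct increments $z^{(n)}$ and their sums $u^{(n)}=z^{(0)}+\dots+z^{(n)}$ on all of $[0,T]$, with $u^{(-1)}=0$. Let $z^{(0)}$ solve \eqref{heat} with datum $u_0$ and $f=g=0$. Given $z^{(0)},\dots,z^{(n)}$, define the stopping time
\[
\tau_n=\max\bigl\{t\le T:\ [0,t]\text{ is short for each of }u^{(0)},\dots,u^{(n)}\bigr\}.
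\]
Let $z^{(n+1)}$ be given by Proposition~\ref{prop} for the pair $(u^{(n)},u^{(n-1)})$, the interval $[0,\tau_n]$, and zero initial datum. All these processes are solenoidal. Since $u^{(n)}-u^{(n-1)}=z^{(n)}$, inequality \eqref{key} gives, by induction,
\[
\EE\,\cE_T(z^{(n)})+\EE[z^{(n)}]_{[0,T]}^3\le C\,8^{-n}\,\EE\|u_0\|_3^3 .
\]
Thus, with $X=C([0,T];L^3)\cap L^4(0,T;L^6)$, the sum $\sum_n\|z^{(n)}\|_X$ belongs to $L^3(\Omega)$. In particular, $u^{(n)}$ converges in $X$ almost surely to an adapted solenoidal process $u\in L^3(\Omega;X)$.

Let $\tau=\inf_n\tau_n$, which is a stopping time because the filtration is right-continuous. Almost surely, the function
\[
h(t)=\sum_{n\geq0}\|z^{(n)}(t)\|_6
\]
lies in $L^4(0,T)$, so $\int_0^{t_0}(K^4+h^4)\,dt\le\delta^4$ for some $t_0=t_0(\omega)\in(0,T]$. Since $\|u^{(n)}\|_6\le h$ for every $n$, we conclude that $\tau\ge t_0>0$.

On $[0,\tau]$ all the indicators in \eqref{forcing} equal one, and the forcings telescope. Hence $u^{(n+1)}$ solves \eqref{heat} on $[0,\tau]$ with datum $u_0$, $f=F(u^{(n)})$, and $g=\sigma(\cdot,u^{(n)})$. By \eqref{lip}, these forcings converge almost surely in $L^2(0,T;L^3)$ to $F(u)$ and $\sigma(\cdot,u)$. Every term of the weak formulation therefore converges in probability, uniformly in time, and $(u,\tau)$ is a solution of \eqref{SNSE}.

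The interval $[0,\tau]$ is short for the limit $u$. Apply Proposition~\ref{prop} to the pair $(u,0)$ on this interval, with $z_0=u_0$. By the uniqueness in Lemma~\ref{lin}, $z=u$ on $[0,\tau]$. The last term in \eqref{key} is finite and is absorbed by the left side, which leaves $\EE\,\cE_T(z)\le C\,\EE\|u_0\|_3^3$. This proves \eqref{energy}.

\smallskip
(ii) As $T$ is arbitrary, it suffices to prove that $u=\tilde u$ up to $\kappa=\tau\wedge\tilde\tau\wedge T$. Stop both processes at $\kappa$, and define the stopping times
\begin{align*}
\alpha&=\kappa\wedge\inf\{t\geq 0:\ u(t)\ne\tilde u(t)\},\\
\beta&=\max\{t\in[\alpha,\kappa]:\ [\alpha,t]\text{ is short for $u$ and $\tilde u$}\}.
\end{align*}
By \eqref{embed}, both solutions lie in $L^4(0,\kappa;L^6)$ almost surely, so $\beta>\alpha$ on the event $\{\alpha<\kappa\}$. Let $I=[\alpha,\beta]$. Because $u=\tilde u$ on $[0,\alpha]$, the difference $u-\tilde u$ solves \eqref{heat} on $[0,\beta]$ with zero datum and the forcing \eqref{forcing} of the pair $(u,\tilde u)$. The uniqueness in Lemma~\ref{lin} and \eqref{key} yield
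\[
\EE[u-\tilde u]_I^3\le\frac18\,\EE[u-\tilde u]_I^3\le\delta^3 .
\]
Thus $[u-\tilde u]_I=0$, and by continuity $u=\tilde u$ on $[0,\beta]$ almost surely. The definition of $\alpha$ forces $\beta=\alpha$, and hence $\alpha=\kappa$ almost surely.

\smallskip
(iii) Suppose that $b$ is an $\cF_0$-measurable $L^6$-valued random variable with $\|u_0-b\|_3<\epsilon$ almost surely. Set $\bar w(t)=b$ and $w=u-b$, and replace $\tau$ by its minimum with the first time $\|w\|_3$ reaches $\epsilon$. The new time is positive by continuity, \eqref{energy} persists, and \eqref{split} holds with any $\tilde C\geq\|b\|_6$. Such a $b$ always exists: take $b=J_nu_0$, where $n=n(\omega)$ is the least index with $\|u_0-J_nu_0\|_3<\epsilon$.

If \eqref{split0} holds, let $n$ instead be the least index with $\|w_0-J_nw_0\|_3<\epsilon$, and take $b=\bar w_0+\theta J_nw_0$ with $\theta=(1+\|J_nw_0\|_6)^{-1}$. Then
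\[
\|u_0-b\|_3\le(1-\theta)\|w_0\|_3+\theta\|w_0-J_nw_0\|_3<\epsilon,
\]
and we may use the deterministic constant $\tilde C=\|\bar w_0\|_{L^\infty(\Omega;L^6)}+1$. Conversely, \eqref{split} with a deterministic $\tilde C$ gives \eqref{split0} at $t=0$.
\end{proof}

\section{Data in $L^6$ and in $H^{1/2}$}\label{sec4}

This section is not needed for Theorem~\ref{main}. The pair of spaces $(L^3,L^6)$ entered the proofs of Proposition~\ref{prop} and of parts (i) and (ii) only through Lemma~\ref{lin} and the inequalities \eqref{embed} and \eqref{lip}. We check these for two other pairs.

\begin{Remark}[Choosing $\bar w$ to be a solution]
The statement of \cite[Theorem~2.1]{AKX} imposes no equation on $\bar w$, but in its proof $\bar w$ solves the SNSE. We can arrange this too under the assumptions used there, namely that \eqref{noise} also holds in $L^6$ and that \eqref{split0} holds with solenoidal parts. Use the pair $(L^6,L^{12})$, sixth moments, and the energy built from $\|z\|_6^6$ and $\nabla(|z_j|^3)$. In Lemma~\ref{lin}, It\^o's formula for $\|z\|_6^6$ produces $S^4A^2+S^5A$ in place of $SA^2+S^2A$, and Young's inequality applies as before. The analog of \eqref{embed} follows from $\|z\|_{12}^4\le\|z\|_6\|z\|_{18}^3$ and $\|z_j\|_{18}^3\le C\||z_j|^3\|_{H^1}$, and that of \eqref{lip} from H\"older's inequality. The iteration then gives a solution $\bar w$, continuous in $L^6$, whose datum is the bounded variable $b$ from the proof of (iii). We obtain \eqref{split} by stopping, within the lifetimes of $u$ and $\bar w$, when $\|u-\bar w\|_3$ reaches $\epsilon$ or $\|\bar w\|_6$ reaches $\|b\|_6+1$.
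\end{Remark}

\begin{Remark}[Data in $H^{1/2}$]
Suppose that \eqref{noise} holds with $H^{1/2}$ in place of $L^3$. Use the pair $(H^{1/2},H^1)$, second moments, and the energy
\[
\cE_t(z)=\sup_{0\le s\le t}\|z(s)\|_{H^{1/2}}^2+\int_0^t\|z\|_{H^{3/2}}^2\,ds .
\]
With $A$ measured in $H^{1/2}$, It\^o's formula for $\|z\|_{H^{1/2}}^2$ gives $\EE\,\cE_T(z)\le C\,\EE(\|z_0\|_{H^{1/2}}^2+A^2+SA)$, and Lemma~\ref{lin} follows as before. The analogs of \eqref{embed} and \eqref{lip} come from
\[
\|z\|_{H^1}^4\le\|z\|_{H^{1/2}}^2\|z\|_{H^{3/2}}^2,
\qquad
\|uv\|_{H^{1/2}}\le C\|uv\|_{W^{1,3/2}}\le C\|u\|_{H^1}\|v\|_{H^1}.
\]
Hence parts (i) and (ii) hold for solenoidal $u_0\in L^2(\Omega;H^{1/2})$, with $\EE\,\cE_\tau(u)\le C\,\EE\|u_0\|_{H^{1/2}}^2$. These are the existence, uniqueness, and energy assertions of \cite[Theorem~4.1]{AKX}.
\end{Remark}

\end{document}
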